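# Pisier's inequalities for Sidon sets without local convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Sidon set is an analytic Sidon set, which answers the question left open by Kalton in 1992. The dependence on the Sidon constant is optimal, and the proof also covers non-abelian compact groups. We prove further that the upper half of Pisier's inequality holds for every Sidon set in every quasi-Banach space. This follows from a representation of bounded subgaussian vectors as geometrically convergent series of Rademacher vectors.

## 1. Introduction

All spaces are complex. For $0<r\le1$, an *$r$-norm* is a quasi-norm with $\|x+y\|^r\le\|x\|^r+\|y\|^r$. Every quasi-Banach space has an equivalent $r$-norm for some $r$. A space is *A-convex* if it has an equivalent plurisubharmonic (psh) quasi-norm.

Let $G$ be a compact abelian group with dual $\Gamma$. A set $E\subset\Gamma$ is *Sidon with constant $S$* if
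$$\sum|a_k|\le S\Big\|\sum a_k\gamma_k\Big\|_\infty$$
for all distinct $\gamma_1,\dots,\gamma_n\in E$ and all scalars $a_k$. Let $(\varepsilon_k)$ be independent uniform signs, and let $(\eta_k)$ be independent and uniform on $\mathbb T$. For $x_k$ in a quasi-Banach space $X$, consider the inequalities
$$\Big\|\sum x_k\varepsilon_k\Big\|_p\le M\Big\|\sum x_k\gamma_k\Big\|_p,\tag{L}$$
$$\Big\|\sum x_k\gamma_k\Big\|_p\le M\Big\|\sum x_k\varepsilon_k\Big\|_p,\tag{U}$$
with $M$ independent of $n$, $\gamma_k$ and $x_k$.

### Previous results

- Pisier [P1] proved (L) and (U) for Sidon sets and Banach spaces. Asmar and Montgomery-Smith [AM] proved distributional versions.
- Kalton [K1, Theorem 3] showed that, for fixed $r<1$ and $p$, both inequalities hold in every $r$-normed space if and only if $E$ is a set of interpolation (an $I_0$-set). He also proved both for all Sidon sets when $X$ is natural.
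- Kalton called $E$ an *analytic Sidon set* if both inequalities hold in every A-convex space. He proved this for finite unions of Hadamard sequences [K1, Theorem 6], and left open whether every Sidon set is analytic.
- Kalton and Tam [KT, Theorem 10] proved both inequalities for all Sidon sets when $X$ embeds in $\ell_\infty(I;Y)$ for a quasi-Banach space $Y$ of finite cotype. This is the strongest earlier result I know for general Sidon sets, for either inequality.

### New results

Throughout, $0<p\le\infty$ and $s=\min(p,r)$. Put
$$K_s=\left(\frac{(2-s)^{2-s}}{s(1-s)^{1-s}}\right)^{1/s},\qquad K_1=1 .$$

**Theorem A.** *Every Sidon set is an analytic Sidon set. More precisely, let $E$ be Sidon with constant $S$, let $X$ have a psh $r$-norm, and put $K=K_sS^{2/s-1}$. Then*
$$\Big\|\sum a_kx_k\gamma_k\Big\|_p\le K\max_k|a_k|\,\Big\|\sum x_k\gamma_k\Big\|_p,\tag{1}$$
$$K^{-1}\Big\|\sum x_k\eta_k\Big\|_p\le\Big\|\sum x_k\gamma_k\Big\|_p\le K\Big\|\sum x_k\eta_k\Big\|_p.\tag{2}$$
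*In particular (L) holds with $M=C_sS^{2/s-1}$. The order $S^{2/s-1}$ is optimal in (1) and in (L), for all $p$ and $r$.*

For $s=1$ we recover the Banach space constant $S$. Section 3 proves (1) and (2) for all compact groups. Section 6 constructs an A-convex space to which the Kalton–Tam theorem does not apply.

For (U), no assumption on the space is needed.

**Theorem B.** *If $E$ is Sidon with constant $S$, then (U) holds in every $r$-normed space with $M=C_sS$. For $p<\infty$, the exponent $1$ of $S$ cannot be lowered.*

Thus the obstruction found in Kalton's Theorem 3 affects only (L). Corollary 6 characterizes the sets satisfying each inequality separately. Corollary 5 gives distributional forms of Theorems A and B.

Theorem B comes from a probabilistic result. Let $\mathcal B_n$ be the class of random vectors $Z$ in $\mathbb R^n$ such that
$$\max_i|Z_i|\le1\ \text{ a.s.},\qquad \mathbb E e^{\langle a,Z\rangle}\le e^{|a|^2/2}\quad(a\in\mathbb R^n),$$
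where $|a|$ is the Euclidean norm. A *Rademacher vector* is a random vector uniformly distributed on $\{\pm1\}^n$.

**Theorem C.** *There is a universal sequence $0<c_j\le C\vartheta^j$, with $\vartheta<1$, such that for every $n$ each $Z\in\mathcal B_n$ can be written, on an extension of the probability space, as*
$$Z=\sum_{j\ge1}c_j\varepsilon^{(j)} .$$
*Here the $\varepsilon^{(j)}$ are Rademacher vectors, in general dependent on one another.*

The proof of Theorem C builds on van Handel's comparison theorem [vH] and on the work of Hua, Song and Tudose [HST], who write subgaussian vectors as sums of boundedly many Gaussian vectors. Their theorem yields (U) with Gaussian variables in place of signs, which can be weaker by a factor $\sqrt{\log n}$. For norms, the domination implied by Theorem C also follows from the Bednorz–Latała theorem [BL]. For quasi-norms, convex domination does not suffice. The proof of Theorem A uses none of these results.

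## 2. Preliminaries

We record three standard facts (see [K1], [K3]).

**Contraction.** If $X$ is $r$-normed, then $L_p(X)$ is $s$-normed. Expanding real and imaginary parts as $\sum_j\pm2^{-j}$ gives
$$\Big\|\sum a_kx_k\varepsilon_k\Big\|_p\le C_s\max_k|a_k|\,\Big\|\sum x_k\varepsilon_k\Big\|_p .$$
Hence $\|\sum x_k\varepsilon_k\|_p$ and $\|\sum x_k\eta_k\|_p$ are equivalent, with constants depending only on $s$.

**Powers.** A function on $X$ is called psh if its restrictions to finite-dimensional subspaces are psh. Suppose the quasi-norm is psh. Then $|e^{q(\lambda)}|\,\|x+\lambda y\|=\|e^{q(\lambda)}(x+\lambda y)\|$ is subharmonic for every polynomial $q$. It follows that $\log\|\cdot\|$ is psh, and hence so is $\|\cdot\|^t$ for every $t>0$.

**Renorming.** An $r$-normed A-convex space has an equivalent psh $r$-norm. To see this, let $\mathcal F$ be the family of psh functions $u\le\|\cdot\|^r$, and let $N=\sup\mathcal F$. By A-convexity, $N$ is equivalent to $\|\cdot\|^r$. The family is invariant under
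$$u\mapsto|\lambda|^{-r}u(\lambda\,\cdot)\qquad\text{and}\qquad u\mapsto u(\cdot+y)-\|y\|^r.$$
So $N$ is $r$-homogeneous and $N(x+y)\le N(x)+\|y\|^r$. Thus $N$ is continuous, and therefore psh. Now $N(x+\cdot)-N(x)\in\mathcal F$, so $N$ is subadditive. The required $r$-norm is $N^{1/r}$.

## 3. The inequalities of Theorem A

The following proposition replaces the Hahn–Banach theorem. For abelian groups only the case $\mathcal A=\ell_\infty^n$ is needed. The idea of extracting a state at an extremal unitary is familiar from factorization theory, as in [P2]. The new step is a maximum principle on a strip, which takes the place of convexity.

**Proposition 1.** *Let $\mathcal A$ be a finite-dimensional $C^*$-algebra with closed unit ball $B$, and let $0<s\le1$. Let $N:\mathcal A\to[0,\infty)$ be continuous, psh and subadditive, with $N(\lambda z)=|\lambda|^sN(z)$. Suppose that $\Omega\subset B$ satisfies $\|\varphi\|\le S\sup_\Omega|\varphi|$ for every $\varphi\in\mathcal A^*$. Then*
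$$\max_BN\le K_s^s\,S^{2-s}\sup_\Omega N .$$

*Proof.* **Step 1: smoothing.** Let $\chi_\delta$ be a smooth probability density on the space of complex-linear maps of $\mathcal A$, supported in $\{\|A-I\|\le\delta\}$. Put
$$N_\delta(z)=\int N(Az)\chi_\delta(A)\,dA .$$
This function satisfies the same hypotheses as $N$, and $|N_\delta-N|\le\delta^s\max_BN$ on $B$.

For $z_0\ne0$, a change of variables shows that $N_\delta(A_0z_0)$ is smooth in $A_0\in GL(\mathcal A)$. Since $A_0\mapsto A_0z_0$ is a submersion, $N_\delta$ is smooth away from $0$. We may therefore assume that $N$ is smooth away from $0$ and not identically zero.

**Step 2: a state.** The maximum of $N$ on $B$ is attained at a unitary $u$. Indeed, take a singular value decomposition of a maximizer and apply the maximum principle to each diagonal entry in turn. Replace $N$ by $N(u\,\cdot)/N(u)$ and $\Omega$ by $u^*\Omega$. Then
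$$N(1)=1,\qquad N(z)\le\|z\|^s .$$

Write the differential of $N$ at $1$ as $s\operatorname{Re}\varphi$, with $\varphi$ complex-linear. Homogeneity gives $\varphi(1)=1$. For $z\in B$ and $0\le t\le1$ we have $N(1+t(z-1))\le1$, so $\operatorname{Re}\varphi(z)\le1$. Thus $\|\varphi\|=\varphi(1)=1$. So $\varphi$ is a state, and in particular it is real on self-adjoint elements.

Since $\sup_\Omega|\varphi|\ge1/S$, it now suffices to prove that
$$N(x)\ge K_s^{-s}|\varphi(x)|^{2-s}\qquad(x\in B).\tag{3}$$

**Step 3: the strip.** After multiplying $x$ by a unimodular scalar, we may assume $\alpha=\varphi(x)\ge0$. Write $x=a+ib$ with $a,b$ self-adjoint, so that $\varphi(a)=\alpha$. For $\lambda=\sigma+i\tau$,
$$1+\lambda a=(1+ih)+\sigma x,\qquad h=\tau a-\sigma b .$$
The element $h$ is the self-adjoint part of $(\tau+i\sigma)x$. Hence $\|h\|\le|\lambda|$ and $\|1+ih\|^2\le1+|\lambda|^2$. By subadditivity,
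$$N(1+\lambda a)\le1+\tfrac s2|\lambda|^2+|\sigma|^sN(x).$$
The function
$$v(\lambda)=N(1+\lambda a)-1+\tfrac s2\operatorname{Re}(\lambda^2)$$
is continuous and subharmonic, and it therefore satisfies
$$v(\lambda)\le s\sigma^2+|\sigma|^sN(x).$$

Fix $\rho>0$. On the strip $0\le\sigma\le\rho$, the subharmonic function
$$v(\lambda)-\sigma\big(s\rho+\rho^{s-1}N(x)\big)$$
is bounded above, and it is nonpositive on both boundary lines. By the Phragmén–Lindelöf principle it is nonpositive throughout the strip. Take $\tau=0$, divide by $\sigma$, and let $\sigma\downarrow0$. This gives $s\alpha\le s\rho+\rho^{s-1}N(x)$, that is,
$$N(x)\ge s\rho^{1-s}(\alpha-\rho).$$
Letting $\rho\to\alpha(1-s)/(2-s)$ gives (3). ∎

Now let $G$ be any compact group. Let $\pi_1,\dots,\pi_n$ be inequivalent irreducible unitary representations, of dimensions $d_k$. They are Sidon with constant $S$ if, for all matrices $b_k\in M_{d_k}$,
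$$\sum d_k\operatorname{tr}|b_k|\le S\max_g\Big|\sum d_k\operatorname{tr}(b_k\pi_k(g))\Big| .$$
Put $\mathcal A=\bigoplus M_{d_k}$ and $\Pi(g)=(\pi_k(g))_k$. Let $\mathbf U$ be Haar distributed on the unitary group of $\mathcal A$.

**Theorem 2.** *Let $X$ have a psh $r$-norm, and put $K=K_sS^{2/s-1}$. For every linear map $T:\mathcal A\to X$ and every $a\in\mathcal A$,*
$$\|T(a\Pi)\|_p\le K\|a\|\,\|T(\Pi)\|_p,$$
$$K^{-1}\|T(\mathbf U)\|_p\le\|T(\Pi)\|_p\le K\|T(\mathbf U)\|_p .$$

*Proof.* Put $N(a)=\|T(a\Pi)\|_p^s$. This is the $L_{p/s}(G)$-norm of $g\mapsto\|T(a\Pi(g))\|^s$. For each $g$, the latter expression is subadditive and psh in $a$. Since $p/s\ge1$, Minkowski's inequality shows that $N$ is subadditive and psh. It is also continuous and $s$-homogeneous.

Take $\Omega=\Pi(G)$. The Sidon inequality is exactly the hypothesis on $\Omega$ in Proposition 1. By invariance of Haar measure, $N=N(1)$ on $\Omega$. This proves the first inequality.

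For a unitary $u$, apply it to the pairs $(T,u)$ and $(T(u\,\cdot),u^*)$. We obtain
$$K^{-1}\|T(u\Pi)\|_p\le\|T(\Pi)\|_p\le K\|T(u\Pi)\|_p .$$
Now take $L_p$-norms in $u$, and use that $\mathbf U\Pi(g)$ has the law of $\mathbf U$ for every $g$. ∎

For abelian $G$, the choice $T(a)=\sum a_kx_k$ gives (1) and (2). By Section 2, (L) and (U) then hold in every A-convex space. So every Sidon set is an analytic Sidon set. Optimality is proved in Section 6.

## 4. Proof of Theorem C

Let $W$ be a standard Gaussian vector in $\mathbb R^n$. Write $Y\preceq Y'$ if $\mathbb Ef(Y)\le\mathbb Ef(Y')$ for all convex $f$. We use three known results.

**(F1)** [vH, Theorem 1.1]. There is a universal $\kappa_0$ with the following property. If $Y$ is centered and $\mathbb P(|\langle v,Y\rangle|>t)\le2e^{-t^2/2}$ for all unit vectors $v$ and all $t\ge0$, then $Y\preceq\kappa_0W$.

**(F2)** [HST, §3]. Suppose $Y$ takes finitely many values and $Y\preceq\frac12W$. Then there is a coupling with $\mathbb E[W\mid Y]=Y$ in which each conditional law of $W$ has a smooth log-concave density with respect to standard Gaussian measure.

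**(F3)** [HST, §2.4], based on Caffarelli's contraction theorem and [So]. If $V$ has such a density, then $V-\mathbb EV$ has the law of a sum of two, possibly dependent, standard Gaussian vectors.

The next lemma is implicit in the proof of [HST, Theorem 1.1]. Its independence assertion is essential for us.

**Lemma 3.** *Put $\kappa=2\kappa_0$. Every $Z\in\mathcal B_n$ can be coupled with vectors $W_0,W_1,W_2$, each of law $N(0,\kappa^2I)$, so that*
$$W_0=Z+W_1+W_2,$$
*$W_1$ is independent of $Z$, and $W_2$ is independent of $Z$.*

The pair $(W_1,W_2)$ need not be independent of $Z$.

*Proof.* The exponential moment bound makes $Z$ centered and gives the tail bound in (F1). Hence $Z/\kappa\preceq\frac12W$.

If $Z$ takes finitely many values, apply (F2) to $Z/\kappa$, apply (F3) to each conditional law, and multiply by $\kappa$. The conditional law of $W_1$ given $Z$ is then always $N(0,\kappa^2I)$, and the same is true of $W_2$. This is the asserted independence.

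In general, approximate $Z$ by its conditional expectations on finite partitions. These lie in $\mathcal B_n$ by Jensen's inequality. The resulting laws of $(Z,W_0,W_1,W_2)$ are tight, and all the assertions pass to weak limits. ∎

We would like to truncate the three Gaussian vectors and iterate. Truncation alone leaves a large error in a few coordinates. We add a correction that forces this error to have a favourable sign. (Truncated martingale couplings are also used in [MM], for comparisons in convex order.)

**Lemma 4.** *There are universal constants $Q\in\mathbb N$, $d_1,\dots,d_Q>0$ and $0<\theta<1$ with the following property. Every $Z\in\mathcal B_n$ can be written, on an extension of the probability space, as*
$$Z=\sum_{l=1}^Qd_l\varepsilon^{(l)}+\theta\widetilde Z,$$
*where $\widetilde Z\in\mathcal B_n$ and the $\varepsilon^{(l)}$ are Rademacher vectors.*

*Proof.* **Step 1: parameters.** Let $w$ be a real $N(0,\kappa^2)$ variable. For an integer $m\ge1$, define $H$ by $\mathbb P(|w|>H)=2^{-m}$. With the convention $\operatorname{sgn}0=1$, put
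$$h(x)=\operatorname{sgn}(x)\frac{\lfloor H|x|\rfloor}{H}\mathbf 1_{\{|x|\le3H\}},\qquad f(x)=x-h(x),$$
$$b(x)=10H\big(\mathbf 1_{\{|x|>H\}}-2^{-m}\big).$$
Then $|h|\le3H$ and $|f(x)|\le|x|$. Also $|f|\le1/H$ on $[-3H,3H]$. Both $f(w)$ and $b(w)$ are centered.

Fix $m$ so large that
$$\frac3H+20H2^{-m}\le\frac12,\qquad \mathbb E\,\xi^2e^{20|\xi|}\le\frac1{50}\quad\text{for }\xi=f(w)\text{ and }\xi=b(w).\tag{4}$$
This is possible because $H\to\infty$ as $m\to\infty$ and $2^{-m}\le2e^{-H^2/2\kappa^2}$. For $f(w)$, use dominated convergence. Note that (4) forces $H\ge6$. Put $c=1/(60H)$.

Take the coupling of Lemma 3, and let $\sigma_i=\operatorname{sgn}Z_i$. With all operations taken coordinatewise, define
$$D=h(W_0)-h(W_1)-h(W_2)+\sigma b(W_1)+\sigma b(W_2),$$
$$R=Z-D=f(W_0)-f(W_1)-f(W_2)-\sigma b(W_1)-\sigma b(W_2),\tag{5}$$
$$Z'=Z-cD=(1-c)Z+cR .$$

**Step 2: $D$ is a fixed finite combination of Rademacher vectors.** Call a Borel function $\chi:\mathbb R\to\{\pm1\}$ *balanced* if $\mathbb E\chi(w)=0$. For such $\chi$, each $\chi(W_j)$ is a Rademacher vector. By the independence in Lemma 3, so are $\sigma\chi(W_1)$ and $\sigma\chi(W_2)$. It therefore suffices to write $h$ and $b$ as finite linear combinations of balanced functions.

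The function $h$ is a finite combination of functions $\operatorname{sgn}(x)\mathbf 1_A(|x|)$. Each of these is the average of the balanced functions $\operatorname{sgn}(x)$ and $\operatorname{sgn}(x)(2\cdot\mathbf 1_A(|x|)-1)$.

For $b$, partition $\mathbb R$ into $2^m$ sets of equal probability, one of which is $\{|x|>H\}$. Index them by $\{\pm1\}^m$. Then $b$ is a mean-zero function on this cube. So it is a combination of nonconstant Walsh functions, and these are balanced.

Absorbing signs, we get $cD=\sum_{l\le Q}d_l\varepsilon^{(l)}$ with universal $Q$ and $d_l>0$.

**Step 3: the uniform bound improves.** Fix a coordinate $i$.

Suppose first that $|W_{1,i}|\le H$ and $|W_{2,i}|\le H$. Then $|W_{0,i}|\le3H$, so (4) and (5) give $|R_i|\le\frac12$. Hence $|Z_i'|\le1-c/2$.

Otherwise, at least one of the two indicators in $b(W_{1,i})+b(W_{2,i})$ equals $1$. Therefore
$$1\le10H-20H2^{-m}-9H\le\sigma_iD_i\le29H .$$
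It follows that $\sigma_iZ_i'=|Z_i|-c\sigma_iD_i\in[-\frac12,1-c]$.

In both cases,
$$|Z_i'|\le1-c/2.\tag{6}$$

**Step 4: the subgaussian bound improves.** For $\xi$ as in (4) and $|t|\le20$,
$$\mathbb Ee^{t\xi}\le1+\tfrac{t^2}2\,\mathbb E\,\xi^2e^{20|\xi|}\le e^{t^2/100}.$$
Each of the five terms in (5) has independent coordinates, each distributed as $\xi$ or $-\xi$ for one of these $\xi$. For the last two terms this holds conditionally on $Z$, by Lemma 3. Hölder's inequality with five equal exponents gives
$$\mathbb Ee^{\langle a,R\rangle}\le e^{25|a|^2/100}=e^{|a|^2/4}\qquad\text{if }\max_i|a_i|\le4 .$$
For such $a$, a second application of Hölder's inequality gives
$$\mathbb Ee^{\langle a,Z'\rangle}\le\big(\mathbb Ee^{\langle a,Z\rangle}\big)^{1-c}\big(\mathbb Ee^{\langle a,R\rangle}\big)^c\le e^{(1-c/2)|a|^2/2}.\tag{7}$$

For general $a$, write $a=a'+a''$, where $a''$ consists of the coordinates of modulus greater than $4$. By (6), almost surely
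$$\langle a'',Z'\rangle\le\sum|a_i''|\le|a''|^2/4\le(1-c/2)|a''|^2/2 .$$
Combining this with (7) for $a'$ gives $\mathbb Ee^{\langle a,Z'\rangle}\le e^{(1-c/2)|a|^2/2}$ for every $a$.

Put $\theta=(1-c/2)^{1/2}$. The last estimate and (6) show that $\widetilde Z=Z'/\theta$ lies in $\mathcal B_n$. ∎

*Proof of Theorem C.* Apply Lemma 4 to $Z$, then to $\widetilde Z$, and so on. At each stage, sample the new variables from their conditional law given the current remainder. After $j$ stages, every coordinate of the remainder is at most $\theta^j$ in modulus. Hence
$$Z=\sum_{j\ge0}\sum_{l=1}^Q\theta^jd_l\,\varepsilon^{(j,l)} .$$
Lexicographic enumeration gives the theorem with $\vartheta=\theta^{1/Q}$. ∎

## 5. Theorem B and consequences

*Proof of the inequality in Theorem B.* Let $g\in G$ and $\zeta\in\mathbb T$ be independent and uniform. Put
$$Z_k=S^{-1}\operatorname{Re}(\zeta\gamma_k(g)).$$
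We check that $Z\in\mathcal B_n$ by Rudin's argument [Ru]. Since $S\ge1$, we have $|Z_k|\le1$.

The function $\Phi(z)=\mathbb E_\zeta e^{\operatorname{Re}\zeta z}$ is a convex nondecreasing function of $|z|$. For each choice of signs $\varepsilon$, there is a measure $\nu$ on $G$ with $\|\nu\|\le S$ and $\int\gamma_k\,d\nu=\varepsilon_k$. For $a\in\mathbb R^n$ we then have
$$\sum a_k\gamma_k(g)=\int\sum a_k\varepsilon_k\gamma_k(gg')\,d\nu(g').$$
Jensen's inequality and translation invariance give
$$\mathbb Ee^{\langle a,Z\rangle}=\mathbb E_g\Phi\Big(S^{-1}\sum a_k\gamma_k(g)\Big)\le\mathbb E_g\Phi\Big(\sum a_k\varepsilon_k\gamma_k(g)\Big).$$
The average of the right side over $\varepsilon$ is $\mathbb E\prod_k\cosh(a_k\operatorname{Re}\zeta\gamma_k(g))\le e^{|a|^2/2}$. So $Z\in\mathcal B_n$.

The vector $(S^{-1}\operatorname{Im}\zeta\gamma_k(g))_k$ has the same law as $Z$. Since $L_p(X)$ is $s$-normed, Theorem C gives
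$$\Big\|\sum x_k\gamma_k\Big\|_p^s\le2S^s\Big\|\sum x_kZ_k\Big\|_p^s\le2S^s\Big(\sum_jc_j^s\Big)\Big\|\sum x_k\varepsilon_k\Big\|_p^s .$$
The series $\sum_j c_j^s$ converges for every $s>0$. ∎

**Corollary 5.** *Let $E$ be Sidon with constant $S$, and let $X$ be $r$-normed. Put $Y_\gamma=\|\sum x_k\gamma_k\|$ and $Y_\varepsilon=\|\sum x_k\varepsilon_k\|$. Then for all $t>0$,*
$$\mathbb P(Y_\gamma>C_rSt)\le C_r\,\mathbb P(Y_\varepsilon>t).$$
*If the $r$-norm is psh, then also*
$$\mathbb P(Y_\varepsilon>C_{r,S}\,t)\le C_{r,S}\,\mathbb P(Y_\gamma>t).$$

*Proof.* We use maxima of independent copies, as in [AM]. For a bounded random variable $Y\ge0$, let $Y^{[m]}$ be the maximum of $m$ independent copies. Suppose that for all $m$,
$$\mathbb EY^{[m]}\le A\,\mathbb EV^{[m]},\qquad\|V^{[m]}\|_2\le A'\|V^{[m]}\|_1 .$$
We claim that
$$\mathbb P(Y>4At)\le8A'^2\,\mathbb P(V>t).\tag{8}$$
Let $q=\mathbb P(Y>4At)$, assume $q>0$, and put $m=\lceil1/q\rceil\le2/q$. Then $\mathbb P(Y^{[m]}>4At)>\frac12$, so $\mathbb EV^{[m]}>2t$. The Paley–Zygmund inequality gives
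$$m\,\mathbb P(V>t)\ge\mathbb P(V^{[m]}>t)\ge1/(4A'^2),$$
which proves (8).

The characters $\zeta_j\gamma_k(g_j)$, for $j\le m$ and $k\le n$, form a Sidon set with constant $S$ on $(\mathbb T\times G)^m$. Indeed, the $\zeta_j$ can be used to align the phases of the $m$ blocks. Theorem B in $\ell_\infty^m(X)$ therefore gives
$$\|Y_\gamma^{[m]}\|_p\le C_rS\|Y_\varepsilon^{[m]}\|_p\qquad(p=1,2).$$
Kahane's inequality in quasi-Banach spaces [K2, Theorem 2.1] gives $\|Y_\varepsilon^{[m]}\|_2\le C_r\|Y_\varepsilon^{[m]}\|_1$. Its constant depends only on $r$, as one sees by taking $\ell_\infty$-sums of spaces. Now (8) yields the first assertion.

In the psh case, Theorem A in $\ell_\infty^m(X)$ also gives $\|Y_\varepsilon^{[m]}\|_1\le C_{r,S}\|Y_\gamma^{[m]}\|_1$. Together these estimates give $\|Y_\gamma^{[m]}\|_2\le C_{r,S}\|Y_\gamma^{[m]}\|_1$. So (8) applies with the roles exchanged. ∎

**Corollary 6.** *Fix $0<r<1$, $0<p<\infty$ and $E\subset\Gamma$.*

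1. *(U) holds in every $r$-normed space if and only if $E$ is Sidon.*
2. *(L) holds in every space with a psh $r$-norm if and only if $E$ is Sidon.*
3. *(L) holds in every $r$-normed space if and only if $E$ is an $I_0$-set.*

The new implications are the "if" parts of 1 and 2. Part 3 is essentially Kalton's theorem.

*Proof.* The "if" parts are Theorem B, Theorem A and [K1, Theorem 3], respectively.

Assume (U) in $C(G)$, and take $x_k=|a_k|\gamma_k$. By Kahane's inequality and contraction,
$$\sum|a_k|\le C\,\mathbb E\Big\|\sum\varepsilon_ka_k\gamma_k\Big\|_\infty .$$
By Rider's theorem [Ri], this condition implies that $E$ is Sidon.

Next assume (L) in all Banach spaces. By taking direct sums, we may assume that $M$ is uniform. Following [K1], give $\mathbb C^n$ the submultiplicative norm
$$\|a\|_*=\inf\Big\{\|\nu\|:\int\gamma_k\,d\nu=a_k\text{ for }k\le n\Big\}.$$
Applying (L) to the unit vectors shows that at least two thirds of all sign vectors have norm at most $3^{1/p}M$. Every sign vector is a product of two of these. Hence $\|a\|_*\le2\cdot3^{2/p}M^2\max_k|a_k|$, and $E$ is Sidon. This proves 2.

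Under the hypothesis of 3, $E$ is therefore Sidon. Theorem B supplies (U), and [K1, Theorem 3] applies. ∎

## 6. Optimality, and comparison with Kalton–Tam

### The exponents

Let $G=\mathbb Z_n$ with $n$ odd, and let $E=\Gamma$. By Cauchy–Schwarz, $E$ is Sidon with constant $S=\sqrt n$. Every function $\phi:G\to X$ has the form $\sum x_k\gamma_k$. The multiplier $a_k=e^{2\pi ik^2/n}$ is convolution with a measure whose $n$ atoms all have modulus $n^{-1/2}$.

If $p\le r$, take $X=\mathbb C$ and $\phi=\mathbf 1_{\{0\}}$. If $p\ge r$, take $X=\ell_r^n$ and $\phi(g)=e_g$. In both cases the multiplier increases $\|\phi\|_p$ by exactly
$$n^{1/s-1/2}=S^{2/s-1}.$$
All coordinates of all the $x_k$ have modulus $1/n$. So Khintchine's inequality also gives $\|\sum x_k\varepsilon_k\|_p\ge c_sS^{2/s-1}\|\phi\|_p$. This completes the proof of Theorem A.

For Theorem B, take $X=\ell_\infty^n$ and $\phi(g)=e_g$. Then $\|\phi\|_p=1$, whereas $\|\sum x_k\varepsilon_k\|_p\le C_p\sqrt{(\log n)/n}$ for $p<\infty$. So (U) requires $M\ge c_pS/\sqrt{\log S}$. This completes the proof of Theorem B.

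### Theorem A is not contained in the Kalton–Tam theorem

**Proposition 7.** *For each $0<r<1$ there is a space with a psh $r$-norm that does not embed in $\ell_\infty(I;Y)$ for any quasi-Banach space $Y$ of finite cotype.*

*Proof.* Define
$$v(z)=\begin{cases}\max(\operatorname{Re}z,\ 4\log|z|-1),&|z|\le e,\\ 4\log|z|-1,&|z|>e.\end{cases}$$
This function is continuous and subharmonic. It equals $\operatorname{Re}z$ on the unit disc, and $v(z)\le A|z|^r$ for some $A=A(r)$.

For $\delta>0$, put $\psi(z)=2\delta\,v(z/2\delta)-\operatorname{Re}z$. Then
$$\operatorname{Re}c+\psi(c+y)\le(2A+1)\delta^{1-r}|c|^r\qquad(c\in\mathbb C,\ |y|\le\delta).\tag{9}$$
Indeed, if $|c|\le\delta$ then $\psi(c+y)=0$. If $|c|>\delta$, the left side is at most $2\delta A(|c|/\delta)^r+\delta$.

Given $m\in\mathbb N$, choose $\delta=\delta_m\le1$ with $(2A+1)\delta^{1-r}m^r\le1$. In $\mathbb C^{n+1}$, with basis $e_0,\dots,e_n$, let
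$$B=\Big\{y+\sum_{j=1}^nc_j(e_0+e_j):\ (\|y\|_\infty/\delta)^r+\sum_j|c_j/m|^r\le1\Big\}.$$
This is a compact, balanced, $r$-convex neighbourhood of $0$. So is its polynomial hull $\widehat B$. To check $r$-convexity, apply the definition of the hull to $P(\alpha x+\beta y)$, first in $x$ and then in $y$.

The gauge of $\widehat B$ is therefore an $r$-norm. Since $B$ is balanced, this gauge equals $\sup|P|^{1/\deg P}$, taken over nonconstant homogeneous polynomials with $\max_B|P|\le1$. Hence it is psh. Call the resulting space $X_{m,n}$.

By (9), the psh function
$$u(z)=\operatorname{Re}z_0+\sum_{j=1}^n\psi(z_j)$$
is at most $2$ on $B$, while $u(3e_0)=3$. Polynomial and psh hulls coincide in $\mathbb C^{n+1}$ [Hö, Theorem 4.3.4], so $3e_0\notin\widehat B$. Thus in $X_{m,n}$,
$$\|e_0\|\ge\frac13,\qquad\|e_0+e_j\|\le\frac1m\quad(1\le j\le n),\qquad\Big\|\sum_{j=1}^n\pm e_j\Big\|\le\frac1{\delta_m}.$$

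Let $X$ be the $c_0$-sum of all the $X_{m,n}$. Suppose that $X$ embeds in $\ell_\infty(I;Y)$, where $Y$ has cotype $q<\infty$. Then there are $c>0$ and contractions $T_{m,n}:X_{m,n}\to Y$ with $\|T_{m,n}e_0\|\ge c$. The cotype inequality gives some $j\ge1$ with $\|T_{m,n}e_j\|\le Cn^{-1/q}/\delta_m$. Hence
$$c\le C'\big(m^{-1}+n^{-1/q}/\delta_m\big).$$
Letting $n\to\infty$ and then $m\to\infty$ gives a contradiction. ∎
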